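# The optimal size–error trade-off for generating point sets

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $P\subset\mathbb R^d$ have diameter 1, and suppose that $\operatorname{conv}P$ is within Hausdorff distance $\varepsilon$ of the hull of $k$ of its points. Blum, Har-Peled and Raichel compute $O(k/\varepsilon^{2/3})$ points of $P$ whose hull has error $O(\varepsilon^{1/3})$. We improve both bounds at once, to $O(k)$ points and error $O(\sqrt\varepsilon)$, and show that this error is optimal.

More generally, the best error achievable with $O(mk)$ input points is $\Theta(\sqrt\varepsilon\,m^{-1/4})$ in the worst case. We attain it in polynomial time up to an additive $O(\varepsilon\log^*(k/\varepsilon))$. If the output may contain convex combinations of input points, we compute $O(k)$ points with error $\varepsilon\cdot(\operatorname{polylog}(1/\varepsilon)+O(\log^*k))$.

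## 1. Introduction

Let $P\subset\mathbb R^d$ be a set of $n$ points, scaled to have diameter 1. Put $K=\operatorname{conv}P$. For a nonempty finite $S\subseteq K$, let
$$\operatorname{err}(S)=d_H(\operatorname{conv}S,K).$$
Fix $0<\varepsilon\le 1/2$. Following Blum, Har-Peled and Raichel [BHR], let $k=k_{\rm opt}(P,\varepsilon)$ be the least size of a set $O\subseteq K$ with $\operatorname{err}(O)\le\varepsilon$. Upper bounds in terms of $k$ also hold for the larger optimum over subsets of $P$.

### Previous results

The following guarantees are known for computing a subset of $P$ in polynomial time.

| Source | Size | Error |
|---|---|---|
| [BHR], hitting sets | $O(dk'\log k')$ | $\varepsilon$ |
| [BHR], greedy cover | $O(k'(\delta\varepsilon)^{-2}\log n)$ | $(1+\delta)\varepsilon$ |
| [BHR], main theorem | $O(k/\varepsilon^{2/3})$ | $8\varepsilon^{1/3}+\varepsilon$ |
| Consequence of [BCT] | $O(kr^{-2}\log 2k)$ | $O(\varepsilon)+r$ |

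Here $k'\ge k$ is the optimum over subsets of $P$. The last row follows by applying the margin nets of Bourneuf, Charbit and Thomassé to the relaxation in Section 2. Alon, Hanneke, Moran and Waknine [AHMW] recently removed the logarithm for *weak* margin nets. The points of those nets may lie outside $K$, so they do not give solutions to this problem.

Other work treats streams [BBKLY], the plane [KR, HR], and instances whose optimal vertices are well separated [BKK]. To my knowledge, the main theorem of [BHR] is still the best general guarantee whose size overhead is independent of $n$, $d$ and $k$.

### New results

Polynomial time means polynomial in the input length and $1/\varepsilon$. All hidden constants are absolute. We write $\log^*x$ for the least $j\ge1$ such that the $j$-fold iterated binary logarithm of $x$ is at most 1.

**Theorem 1.** Given $P$, $\varepsilon$ and $1\le m\le\varepsilon^{-2}$, a randomized polynomial-time algorithm returns a set $S\subseteq P$ with $\mathbb E|S|=O(mk)$ that always satisfies
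$$\operatorname{err}(S)=O\Big(\sqrt\varepsilon\,m^{-1/4}+\min\{\sqrt\varepsilon,\ \varepsilon\log^*(k/\varepsilon)\}\Big).$$
In particular, $m=1$ gives **$O(k)$ points and error $O(\sqrt\varepsilon)$**.

**Theorem 2 (the exact trade-off).**

(a) For every $P$ and every $1\le m\le\varepsilon^{-2}$, some $S\subseteq P$ has $|S|\le 7mk$ and $\operatorname{err}(S)=O(\sqrt\varepsilon\,m^{-1/4})$.

(b) Let $1\le m\le\varepsilon^{-2}/3$ and $k_0\ge14m^{3/4}/\sqrt\varepsilon$ be integers. There is a set $P$ of diameter 1 with $k_{\rm opt}(P,\varepsilon)\le k_0$ such that every $S\subseteq P$ with $|S|\le mk_0$ has $\operatorname{err}(S)\ge\frac18\sqrt\varepsilon\,m^{-1/4}$.

Thus, for a target error $r\ge C\varepsilon$ with $C$ a large constant, the optimal size overhead is $\Theta(1+\varepsilon^2/r^4)$. The lower bound is unconditional. It applies to the setting of the main theorem of [BHR], where the benchmark lies in $K$ and the output lies in $P$. If the output may also lie in $K$, we can do much better.

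**Theorem 3.** A randomized polynomial-time algorithm returns a set $S\subseteq K$ with $\mathbb E|S|=O(k)$ that always satisfies
$$\operatorname{err}(S)=O\big(\varepsilon\log^2(1/\varepsilon)\log^*(1/\varepsilon)+\varepsilon\log^*k\big).$$

The algorithms do not need to know $k$. Repeating them and keeping the smallest output gives the size bounds with high probability. They solve a convex program and are slower than the greedy algorithm of [BHR].

### Method and credit

We use a "self-dictionary" relaxation of the kind used in nonnegative matrix factorization [EMOSX, BRRT], and run its solution as a Markov chain. Some step of the chain reveals little about its final state, and sampling at that step has small variance.

The choice of such a step is inspired by the entropy method for harmonic functions [BDKY]. The repeated thinning in Section 5 is modelled on the recursive covering of Panigrahy and Vishwanathan [PV]. Lemma 9 modifies the greedy rule of [BHR] and follows their charging to optimal points.

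## 2. Preliminaries

Translate so that $0\in P$. Then $K$ lies in the unit ball $\mathbb B$. Fix an optimal set $O$.

### Depth functions

A *depth function* has the form
$$F(x)=\max_{p\in P}\langle v,p\rangle-\langle v,x\rangle,\qquad\|v\|=1.$$
It is affine, 1-Lipschitz, and nonnegative on $K$. The letter $F$ always denotes a depth function. Comparing support functions gives
$$\operatorname{err}(S)=\max_F\min_SF.\tag{1}$$

Let $0\le\beta<1$ and $r\ge0$. A nonempty finite set $Q\subseteq K$ *$(\beta,r)$-captures* a point $p\in K$ if
$$\min_QF\le\frac{F(p)}{1-\beta}+r\quad\text{for every }F.\tag{2}$$
Again by comparing support functions, this is equivalent to
$$p\in(1-\beta)(\operatorname{conv}Q+r\mathbb B)+\beta K.\tag{3}$$
By (2), capturing is preserved when $Q$ or $\beta$ increases. By (3), it can be tested by convex quadratic programming.

A *sampler of size $s$ and error $r$* is a random finite set $Q\subseteq K$ such that:

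- $\mathbb E|Q|\le s$;
- each fixed $p\in K$ is $(47/48,r)$-captured by $Q$ with probability at least $1/30$.

### The relaxation

Minimize $\sum_{q\in P}y_q$ over vectors $y$ and row-stochastic $P\times P$ matrices $X$, subject to
$$X_{xq}\le y_q\quad(x,q\in P),\qquad\Big\|x-\sum_qX_{xq}\,q\Big\|\le\varepsilon\quad(x\in P).\tag{4}$$

The optimum is at most $k$. To see this, write each $o\in O$ as a convex combination $\sum_qb_{oq}q$. Approximate each $x\in P$ within $\varepsilon$ by a convex combination $\sum_oa_{xo}o$. Then $X_{xq}=\sum_oa_{xo}b_{oq}$ and $y_q=\sum_ob_{oq}$ are feasible.

Fix a feasible pair $(X,y)$ with $\sum_qy_q\le k$. The program is convex, and the ellipsoid method finds such a pair with $2\varepsilon$ and $2k$ in place of $\varepsilon$ and $k$. This affects only constants, so we suppress numerical precision below.

A *measure* is a nonnegative row vector indexed by $P$, and $|\nu|$ is its total mass. We write $M_x$ for row $x$ of a matrix $M$, and regard $F$ as a column vector on $P$. By (4), $\|XF-F\|_\infty\le\varepsilon$. Hence
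$$\|X^jF-F\|_\infty\le j\varepsilon\qquad(j\ge0).\tag{5}$$

### Poisson samples

The index $q$ will range only over points with $y_q>0$; the other columns of $X$ vanish. Take independent variables $N_q\sim\operatorname{Poisson}(my_q)$. The *rate-$m$ sample* is $Q=\{q:N_q>0\}$. Its expected size is at most $mk$.

The variables $\xi_q=N_q/(my_q)$ have mean 1 and variance $1/(my_q)$, and they vanish outside $Q$.

**Lemma 4.** For fixed measures $\eta_q$, let $\Xi=\sup_F\big|\sum_q(\xi_q-1)\,\eta_qF\big|$. Then
$$\mathbb E\,\Xi^2\le\frac4m\sum_q\frac{|\eta_q|^2}{y_q}.$$

*Proof.* Write $F(z)=\langle\hat F,(1,z)\rangle$, where $\|\hat F\|\le\sqrt2$. Put $b_q=\sum_z\eta_q(z)(1,z)$, so that $\|b_q\|\le\sqrt2|\eta_q|$. Then $\Xi\le\sqrt2\,\|\sum_q(\xi_q-1)b_q\|$. By independence, the expected square of this norm is $\sum_q\|b_q\|^2/(my_q)$. ∎

## 3. The sampling lemma

We first need a scalar inequality.

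**Lemma 5.** Let $Y,G\ge0$ be random variables on a finite probability space. Let $a$ be a median of $G$, and put $b=\mathbb EY$ and $\delta=\sqrt b-\mathbb E\sqrt Y\ge0$. Then
$$\mathbb E\big[\mathbf 1_{G\le a}\sqrt G\,(Y-2b)_+\big]\le16\,\delta\sqrt{\mathbb E[GY]}.$$

*Proof.* We have $\mathbb E(\sqrt Y-\sqrt b)^2=2\sqrt b\,\delta$ and $Y\le2b+2(\sqrt Y-\sqrt b)^2$. Therefore
$$\mathbb E(Y-2b)_+\le4\sqrt b\,\delta.$$

Suppose $\delta\ge\sqrt b/32$. By Cauchy–Schwarz, the left side of the claim is at most
$$\sqrt{\mathbb E[GY]}\,\sqrt{\mathbb E(Y-2b)_+}\le\sqrt{128}\,\delta\sqrt{\mathbb E[GY]}.$$

Suppose instead that $\delta<\sqrt b/32$. Markov's inequality gives
$$\Pr[Y<b/4]\le\frac{2\sqrt b\,\delta}{b/4}<\frac14.$$
So $G\ge a$ and $Y\ge b/4$ hold together with probability at least $1/4$, and $\mathbb E[GY]\ge ab/16$. The left side of the claim is then at most $4\sqrt{ab}\,\delta\le16\delta\sqrt{\mathbb E[GY]}$. ∎

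**Lemma 6.** For $1\le m\le\varepsilon^{-2}$, the rate-$m$ sample is a sampler of size $mk$ and error
$$r(m)=1601\sqrt\varepsilon\,m^{-1/4}.$$

*Proof.* Fix $p\in K$ and a probability measure $\alpha$ on $P$ with barycenter $p$. Put
$$T=\lceil16\,\varepsilon^{-1/2}m^{-1/4}\rceil,\qquad\pi=\alpha X^T.$$
By (5), $\pi F\le F(p)+T\varepsilon$ for every $F$.

**Step 1: choose a time.** For $0\le t\le T$, define
$$\Phi_t=\sum_x(\alpha X^t)_x\sum_z\sqrt{\pi_z\,(X^{T-t})_{xz}}.$$
Cauchy–Schwarz gives $0\le\Phi_t\le1$. So some $t<T$ satisfies $\Phi_t-\Phi_{t+1}\le1/T$. Fix this $t$ and put
$$\omega=\alpha X^t,\qquad\mu=\omega X,\qquad R=X^{T-t-1},\qquad\bar R=XR.$$
Then $\omega\bar R=\mu R=\pi$. The choice of $t$ says that
$$\sum_x\omega_x\sum_z\sqrt{\pi_z}\,\delta_{xz}\le\frac1T,\qquad\text{where }\ \delta_{xz}=\sqrt{\bar R_{xz}}-\sum_qX_{xq}\sqrt{R_{qz}}.\tag{6}$$

**Step 2: many transitions have small excess.** Let $g_q=\mu_q/y_q$, and let $a_x$ be a median of $g_q$ when $q\sim X_x$. Define the *excess measure*, coordinatewise, by
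$$e_{xq}=(R_q-2\bar R_x)_+.$$

For fixed $x$ and $z$, apply Lemma 5 with $q\sim X_x$, $Y=R_{qz}$ and $G=g_q$. Since $X_{xq}\le y_q$,
$$\mathbb E[GY]=\sum_q\frac{X_{xq}}{y_q}\,\mu_qR_{qz}\le\pi_z.$$
Sum the resulting inequalities over $z$, average over $x\sim\omega$, and use (6). This gives
$$\sum_{x,q}\omega_xX_{xq}\,\mathbf 1_{g_q\le a_x}\sqrt{g_q}\,|e_{xq}|\le\frac{16}T.$$

Call $(x,q)$ *good* if $g_q\le a_x$ and $\sqrt{g_q}\,|e_{xq}|\le64/T$. Let $A_{xq}=X_{xq}$ for good pairs, and $A_{xq}=0$ otherwise. The median property and Markov's inequality give
$$\sum_{x,q}\omega_xA_{xq}\ge\frac12-\frac14=\frac14.\tag{7}$$

Define the measures $\eta_q=\sum_x\omega_xA_{xq}e_{xq}$. From $e_{xq}\le R_q$ and the definition of a good pair,
$$\sum_q\eta_q\le\mu R=\pi,\qquad|\eta_q|\le\frac{64}T\sqrt{\mu_qy_q}.\tag{8}$$
Nothing so far depends on the sample or on $F$.

**Step 3: weight the sample.** Put
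$$Z_x=\sum_qA_{xq}\xi_q,\qquad w_{xq}=\frac{\omega_xA_{xq}\xi_q}{\max(1,Z_x)},\qquad W=\sum_{x,q}w_{xq}=\sum_x\omega_x\min(1,Z_x).$$
Let $c_x=\mathbb EZ_x=\sum_qA_{xq}\le1$. Since $A_{xq}\le y_q$, we have $\operatorname{Var}Z_x\le c_x/m$. Hence $\mathbb EZ_x^2\le2c_x$.

The inequality $\min(1,Z)\ge Z-Z^2/4$ now gives $\mathbb E\min(1,Z_x)\ge c_x/2$. By (7), $\mathbb EW\ge1/8$. Since $W\le1$, it follows that $\Pr[W\ge1/16]\ge1/15$.

Let $\Xi$ be as in Lemma 4 for the measures $\eta_q$. By (8), $\mathbb E\,\Xi^2\le128^2/(T^2m)$. So with probability at least $1/15-1/36>1/30$, we have both
$$W\ge\frac1{16}\qquad\text{and}\qquad\Xi\le\frac{768}{T\sqrt m}.\tag{9}$$

**Step 4: bound all depth functions.** Assume (9), and take any $F$. By (5) and $F\ge0$,
$$F(q)\le T\varepsilon+R_qF\le T\varepsilon+2\bar R_xF+e_{xq}F.$$
Multiply by $w_{xq}$ and sum. The weights vanish unless $q\in Q$. They also satisfy $\sum_qw_{xq}\le\omega_x$ and $w_{xq}\le\omega_xA_{xq}\xi_q$. Using (8),
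$$W\min_QF\le WT\varepsilon+2\pi F+\sum_q\xi_q\,\eta_qF\le WT\varepsilon+3\pi F+\Xi.$$
Therefore
$$\min_QF\le48F(p)+49T\varepsilon+\frac{16\cdot768}{T\sqrt m}\le48F(p)+49\varepsilon+1552\sqrt\varepsilon\,m^{-1/4}.$$
Finally, $m\le\varepsilon^{-2}$ implies $\varepsilon\le\sqrt\varepsilon\,m^{-1/4}$. ∎

## 4. Proof of Theorem 2

**Upper bound.** Let $Q$ be the rate-$m$ sample. It includes points independently. For each $o\in O$, the event that $Q$ $(47/48,r(m))$-captures $o$ is increasing and has probability at least $1/30$.

Harris's inequality [H] states that increasing events in a product measure are positively correlated. So all $k$ events hold with probability at least $30^{-k}$. On the other hand, $\mathbb E\,2^{|Q|}\le e^{mk}$, so
$$\Pr[|Q|\ge7mk]\le(e/128)^{mk}\le47^{-k}.$$
Hence some $Q$ with $|Q|<7mk$ captures every point of $O$. By (1) and (2),
$$\operatorname{err}(Q)\le48\varepsilon+r(m)=O(\sqrt\varepsilon\,m^{-1/4}).$$

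**Lower bound.** Put
$$N=\lfloor k_0/2\rfloor,\qquad s=3m,\qquad\rho=\sqrt\varepsilon\,s^{-1/4},\qquad\gamma=\sqrt\varepsilon\,s^{1/4}.$$
The hypotheses give $\rho\le\gamma\le1$ and $N\ge k_0/3\ge2s/\gamma$.

Take orthonormal vectors $e_1,\dots,e_N,u_1,\dots,u_N$, and set $f_a=e_a-\frac1N\sum_be_b$. Let
$$P=\{f_a:a\le N\}\cup\{p_{ia}=\rho u_i+\gamma f_a:i,a\le N\}.$$
The diameter of $P$ lies in $[\sqrt2,2]$.

Since $\sum_af_a=0$, each point $\rho u_i$ lies in $\operatorname{conv}P$. The point $p_{ia}$ is at distance $\gamma\rho=\varepsilon$ from $(1-\gamma)\rho u_i+\gamma f_a$. So the $2N\le k_0$ points $f_a$ and $\rho u_i$ have error at most $\varepsilon$.

Now let $S\subseteq P$ have size at most $mk_0\le sN$. For some $i$, it contains at most $s$ of the points $p_{ia}$. Choose a set $J$ of exactly $s$ indices containing every $a$ with $p_{ia}\in S$. Put
$$v=\sqrt s\,u_i-\sum_{a\in J}e_a.$$
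Then
$$\|v\|=\sqrt{2s},\qquad\langle v,\rho u_i\rangle=\gamma,\qquad\langle v,f_a\rangle=s/N-\mathbf 1_{a\in J}.$$
For $a\in J$, this gives $\langle v,p_{ia}\rangle=\gamma s/N$. Every $f_a$, and every $p_{ja}$ with $j\ne i$, has inner product at most $s/N$ with $v$. Thus $\langle v,\cdot\rangle\le s/N\le\gamma/2$ on $S$, and
$$\operatorname{err}(S)\ge\operatorname{dist}(\rho u_i,\operatorname{conv}S)\ge\frac{\gamma}{2\sqrt{2s}}=\frac\rho{\sqrt8}.$$
Rescale $P$ to diameter 1. The benchmark error stays at most $\varepsilon$, while $\operatorname{err}(S)\ge\rho/\sqrt{32}\ge\frac18\sqrt\varepsilon\,m^{-1/4}$. ∎

## 5. From samplers to algorithms

The proof of Theorem 2(a) guarantees only an exponentially small success probability. To obtain polynomial time, we start from a larger solution and thin it out.

**Lemma 7 (amplification).** Let $\ell\ge1$ be an integer, and let $Q$ be the union of $2000\ell$ independent draws from a sampler of error $r$. Each fixed $p\in K$ is $(2^{-\ell},r)$-captured by $Q$ with probability at least $1-2^{-\ell}$.

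*Proof.* Start with $p_0=p$ and $\beta_0=1$. If the $j$th draw $(47/48,r)$-captures $p_{j-1}$, use (3) to write
$$p_{j-1}=\tfrac1{48}z_j+\tfrac{47}{48}p_j,\qquad z_j\in\operatorname{conv}Q+r\mathbb B,\quad p_j\in K,$$
and put $\beta_j=\frac{47}{48}\beta_{j-1}$. Make these choices using only the first $j$ draws. Otherwise put $p_j=p_{j-1}$ and $\beta_j=\beta_{j-1}$.

By induction and convexity, $Q$ $(\beta_j,r)$-captures $p$ whenever $\beta_j<1$. Given the past, each draw succeeds with probability at least $1/30$. Hence
$$\mathbb E\beta_{2000\ell}\le(1-1/1440)^{2000\ell}\le4^{-\ell}.$$
Markov's inequality finishes the proof. ∎

**Lemma 8 (thinning).** Let $S\subseteq K$ be finite and nonempty. For $i=1,\dots,I$, suppose we have a sampler of size $s_i$ and error $r_i$, and an integer $\ell_i\ge i+1$. Using $2000\ell_i$ draws from the $i$th sampler and polynomial additional work, we can compute a set $S'$ such that
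$$\operatorname{err}(S')\le2\operatorname{err}(S)+2\sum_ir_i$$
always holds, and
$$\mathbb E|S'|\le2^{-(\ell_1+\dots+\ell_I)}|S|+2000\sum_{i=1}^I2^{-(\ell_1+\dots+\ell_{i-1})}\,\ell_is_i.$$
Every point of $S'$ belongs to $S$ or to one of the draws.

*Proof.* Put $S_{I+1}=S$. For $i=I,\dots,1$, let $Q_i$ be the union of $2000\ell_i$ fresh draws from the $i$th sampler, and set
$$S_i=Q_i\cup\{p\in S_{i+1}:Q_i\text{ does not }(2^{-\ell_i},r_i)\text{-capture }p\}.$$
Return $S'=S_1$.

Lemma 7 gives $\mathbb E|S_i|\le2000\ell_is_i+2^{-\ell_i}\mathbb E|S_{i+1}|$. Unrolling this recurrence gives the size bound.

For each $F$, a minimizer of $F$ on $S_{i+1}$ is either kept or captured. By (1) and (2),
$$\operatorname{err}(S_i)\le\frac{\operatorname{err}(S_{i+1})}{1-2^{-\ell_i}}+r_i.$$
The error bound follows from $\prod_i(1-2^{-\ell_i})\ge1-\sum_i2^{-i-1}\ge1/2$. ∎

**The tower schedule.** Given $N\ge1$, use a single sampler of size $s$ and error $r$ in every round. Put $\ell_1=2$ and $\ell_{i+1}=2^{\ell_i}$. Let $I\ge1$ be least with $2^{\ell_I}\ge N$. Then $I\le\log^*N$ and $\ell_I\le\max(2,N)$.

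For $i\ge2$, we have $\ell_i\,2^{-(\ell_1+\dots+\ell_{i-1})}\le4^{-(i-2)}$. So Lemma 8 gives
$$\mathbb E|S'|\le|S|/N+8000s,\qquad\operatorname{err}(S')\le2\operatorname{err}(S)+2r\log^*N.\tag{10}$$

## 6. Proof of Theorem 1

We construct two starting sets of size $O(k/\varepsilon^2)$. The first comes from adding a strongly convex term to the farthest-point rule.

**Lemma 9.** A deterministic polynomial-time algorithm finds $S\subseteq P$ with $|S|\le1+k/\varepsilon^2$ and $\operatorname{err}(S)\le\sqrt{8\varepsilon}$.

*Proof.* Put $\lambda=2\sqrt\varepsilon$ and start with $S=\{0\}$. For a point $x$, let $x'$ be its projection onto the current $\operatorname{conv}S$, and let $u_x=x-x'$. Choose $t\in P$ maximizing the convex function
$$\psi(x)=\|u_x\|^2+\lambda^2\|x\|^2.$$
If $\|u_t\|<\lambda$, stop. Otherwise add $t$ to $S$ and repeat. At termination, every $x\in P$ satisfies $\|u_x\|^2\le\psi(t)\le2\lambda^2=8\varepsilon$.

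Consider an iteration that adds $t$. Put $\rho=\|u_t\|\in[\lambda,1]$ and $w=u_t+\lambda^2t$, so that $\|w\|\le2\rho$. Since $t$ is within $\varepsilon$ of $\operatorname{conv}O$, some $o\in O$ has $\langle w,o-t\rangle\ge-2\varepsilon\rho$.

The projection inequality $\langle u_t,o'-t'\rangle\le0$ gives
$$\langle u_t,u_o-u_t\rangle\ge\langle u_t,o-t\rangle.\tag{11}$$
Expanding the squares in $\psi(o)$ and using (11),
$$\psi(o)\ge\psi(t)+2\langle w,o-t\rangle+\|u_o-u_t\|^2+\lambda^2\|o-t\|^2.$$
Since $o\in K$, convexity gives $\psi(o)\le\psi(t)$. So the last two terms sum to at most $4\varepsilon\rho=\lambda^2\rho$. By the AM–GM inequality,
$$\|u_o-u_t\|\,\|o-t\|\le\lambda\rho/2\le\rho^2/2.$$
Using (11) again,
$$\begin{aligned}
\langle u_o,t-o'\rangle&=\|u_o\|^2+\langle u_t,t-o\rangle+\langle u_o-u_t,t-o\rangle\\
&\ge\|u_o\|^2-\langle u_t,u_o\rangle+\rho^2-\rho^2/2\\
&\ge\rho^2/4\ \ge\ \varepsilon.
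\end{aligned}$$
The point $o'+\varepsilon(t-o')$ lies in the new hull. Its squared distance from $o$ is at most $\|u_o\|^2-2\varepsilon^2+\varepsilon^2$.

Thus each added point lowers $\sum_{o\in O}\|u_o\|^2$ by at least $\varepsilon^2$. This sum is initially at most $k$. ∎

**Lemma 10.** A randomized polynomial-time algorithm finds $S\subseteq P$ with $\mathbb E|S|=O(k/\varepsilon^2)$ and, always, $\operatorname{err}(S)=O(\varepsilon\log^*(k/\varepsilon))$.

*Proof.* Let $S_0$ be a maximal subset of $P$ with pairwise distances greater than $4\varepsilon$. Then $\operatorname{err}(S_0)\le4\varepsilon$.

Put $j=\lceil\varepsilon^{-2}\rceil$. Every point of $\operatorname{conv}O$ is within $\varepsilon$ of an average of $j$ points of $O$. This is Maurey's argument: the mean of $j$ independent draws from the convex combination has mean squared error at most $1/j$.

So every point of $P$ is within $2\varepsilon$ of one of at most $k^j$ averages. Hence $|S_0|\le k^j$, and $\log^*|S_0|=O(\log^*(k/\varepsilon))$.

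Apply (10) to $S_0$ with $N=|S_0|$, using the rate-$\varepsilon^{-2}$ sample. By Lemma 6, this is a sampler of size $k/\varepsilon^2$ and error $1601\varepsilon$. ∎

**Proof of Theorem 1.** Run Lemmas 9 and 10, and let $S$ be the output with smaller error. Then $\mathbb E|S|=O(k/\varepsilon^2)$.

Put $I=\lfloor\log_2(1/(m\varepsilon^2))\rfloor$. Apply Lemma 8 with $\ell_i=i+1$, using the rate-$2^im$ sample in round $i$. If $I=0$, take $S'=S$. All rates are at most $\varepsilon^{-2}$, so Lemma 6 applies. We obtain $S'\subseteq P$ with
$$\mathbb E|S'|\le2m\varepsilon^2\,\mathbb E|S|+2000\,mk\sum_{i\ge1}4^{-(i-1)}(i+1)2^i=O(mk)$$
and
$$\operatorname{err}(S')\le2\operatorname{err}(S)+2r(m)\sum_{i\ge1}2^{-i/4}.$$
This is the claimed error bound. ∎

## 7. Proof of Theorem 3

We may assume $\varepsilon\le1/96$, since otherwise a single point suffices. When convex combinations are allowed, we can replace a sampled point by a "core" that has no excess at all.

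**Lemma 11.** There is a polynomial-time sampler of size $2k$ and error $O(\varepsilon\log^2(1/\varepsilon))$.

Theorem 3 follows from this lemma. Apply (10) to the set from Lemma 10, with this sampler and $N=\varepsilon^{-2}$, and use $\log^*(k/\varepsilon)=O(\log^*k+\log^*(1/\varepsilon))$.

*Proof of Lemma 11.* Put
$$\Lambda=1+2\ln(1/\varepsilon),\qquad M=\lceil576\Lambda\rceil,\qquad T=M(M+1)+1.$$

**The sampler.** Choose $i,j\in\{1,\dots,M\}$ independently and uniformly. Set
$$h=i(M+1),\qquad U=X^j,\qquad V=X^{T-h}.$$
For each $q$, define a measure $\nu_q$ coordinatewise by
$$\nu_q(w)=\min\{(\sigma V)_w:\ 0\le\sigma\le U_q,\ |\sigma|\ge1/2\}.$$
Let $c(q)\in K$ be the barycenter of $\nu_q/|\nu_q|$, with $c(q)=q$ if $\nu_q=0$. Draw an independent rate-1 sample $Q$, and output $Q^+=Q\cup c(Q)$.

Now fix $p\in K$ and a probability measure $\alpha$ on $P$ with barycenter $p$. Put
$$\mu_u=\alpha X^u,\qquad D_u=\{z:\mu_u(z)>\varepsilon^2y_z\}.$$
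We show that, with probability at least $1/7$,
$$\min_{Q^+}F\le48F(p)+48(T+4)\varepsilon\quad\text{for all }F.\tag{12}$$

**Case 1: $\mu_u(P\setminus D_u)\ge1/24$ for some $1\le u\le T$.**

Let $\sigma$ be the restriction of $\mu_u$ to $P\setminus D_u$. Then $\sum_q\sigma_q^2/y_q\le\varepsilon^2$. So $W=\sum_q\sigma_q\xi_q$ has mean at least $1/24$ and variance at most $\varepsilon^2$. Chebyshev's inequality gives $\Pr[W<1/48]\le1/4$.

Apply Lemma 4 with $\eta_q$ equal to a point mass $\sigma_q$ at $q$. It gives $\Pr[\Xi>4\varepsilon]\le1/4$. For every $F$,
$$W\min_QF\le\sum_q\sigma_q\xi_qF(q)\le\mu_uF+\Xi\le F(p)+T\varepsilon+\Xi.$$
Hence (12) holds with probability at least $1/2$.

**Case 2: $\mu_u(P\setminus D_u)<1/24$ for all $1\le u\le T$.**

Let $x_0,x_1,\dots$ be the Markov chain with initial law $\alpha$ and transition matrix $X$, independent of $i$, $j$ and $Q$. For $t<u$, put $L^u_t=(X^{u-t})_{x_t}$. These random probability measures form a martingale in $t$, with mean $\mu_u$. Each is a mixture of rows of $X$, so $L^u_t\le y$. Write $\operatorname{TV}$ for half the $\ell_1$ distance.

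*Claim.* Let $u\le T$, and let $[t_a,t'_a]$, for $1\le a\le M$, be intervals in $[0,u-1]$ with integer endpoints and disjoint interiors. Then
$$\frac1M\sum_a\mathbb E\operatorname{TV}\big(L^u_{t_a},L^u_{t'_a}\big)\le\frac1{12}.\tag{13}$$

To prove this, let $\Psi(\nu)=\sum_{z\in D_u}\nu_z\ln(\nu_z/\mu_u(z))$. Every probability measure $\nu\le y$ satisfies $-1\le\Psi(\nu)\le2\ln(1/\varepsilon)$.

For $t\le t'<u$, write $L=L^u_t$, $L'=L^u_{t'}$, and $H=\sum_{z\in D_u}(\sqrt{L'_z}-\sqrt{L_z})^2$. The martingale property and the inequality $a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ give
$$\mathbb E\Psi(L')-\mathbb E\Psi(L)=\mathbb E\sum_{z\in D_u}\Big(L'_z\ln\frac{L'_z}{L_z}-L'_z+L_z\Big)\ge\mathbb EH.$$
So $\mathbb E\Psi(L^u_t)$ is nondecreasing in $t$, and the values $\mathbb EH$ over the $M$ intervals sum to at most $\Lambda$. Cauchy–Schwarz gives
$$\mathbb E\operatorname{TV}(L,L')\le\sqrt{\mathbb EH}+\mu_u(P\setminus D_u).$$
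The average in (13) is therefore at most $\sqrt{\Lambda/M}+1/24\le1/12$. This proves the claim.

Put $t=h-j-1\ge0$. Given $i$ and $j$, call a pair $(x,q)$ *good* if
$$\operatorname{TV}\big((XU)_x,U_q\big)\le\frac12\qquad\text{and}\qquad\sum_zU_{qz}\operatorname{TV}\big((UV)_q,V_z\big)\le\frac14.\tag{14}$$
For $(x,q)=(x_t,x_{t+1})$, each left side has expectation at most $1/12$ over $i$, $j$ and the chain:

- For the first, fix $i$ and apply (13) with $u=h$ to the intervals $[h-j-1,h-j]$, as $j$ varies.
- For the second, fix $j$ and apply (13) with $u=T$ to the intervals $[h-j,h]$, as $i$ varies.

By Markov's inequality, $(x_t,x_{t+1})$ is good with probability at least $1-1/6-1/3=1/2$.

Consider a good pair $(x,q)$. By the first condition in (14), the measure $\sigma=\min(U_q,(XU)_x)$ has mass at least $1/2$. Hence $\nu_q\le(XUV)_x$.

Every $\sigma$ allowed in the definition of $\nu_q$ satisfies
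$$(\sigma V)_w\ge\tfrac12(UV)_{qw}-\sum_zU_{qz}\big((UV)_{qw}-V_{zw}\big)_+.$$
Summing over $w$ and using the second condition in (14) gives $|\nu_q|\ge1/4$. Since $F\ge0$, we conclude that
$$F(c(q))\le4\,(XUV)_xF\quad\text{for every }F.\tag{15}$$

Call $x$ *served* if $(x,q)$ is good for some $q\in Q$. Let $b_x$ be the sum of $X_{xq}$ over all $q$ for which $(x,q)$ is good. Given $i$ and $j$, the point $x$ is served with probability at least $1-e^{-b_x}\ge b_x/2$, because $y_q\ge X_{xq}$.

Let $W$ be the $\mu_t$-mass of the served points. Then $\mathbb EW\ge1/4$ and $W\le1$, so $\Pr[W\ge1/8]\ge1/7$. On this event, summing (15) over the served points with weights $\mu_t(x)$ gives
$$W\min_{Q^+}F\le4\,\mu_tXUVF=4\,\mu_TF\le4\big(F(p)+T\varepsilon\big).$$
This implies (12). Since $T=O(\log^2(1/\varepsilon))$, the lemma follows. ∎

## 8. What remains open

Theorem 1 matches the lower bound of Theorem 2(b) when $m$ is constant, and whenever $\sqrt\varepsilon\,m^{-1/4}\ge\varepsilon\log^*(k/\varepsilon)$. In the remaining range, the proof of Theorem 2(a) reaches the optimal trade-off with $2^{O(k)}$ independent samples. I do not know whether polynomial time suffices there.

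The lower bound uses benchmark points in $K\setminus P$. It leaves open the best polynomial-time trade-off against the optimum over subsets of $P$.

## References

- [AHMW] N. Alon, S. Hanneke, S. Moran, T. Waknine. Uniform convergence at optimal rate and scale. arXiv:2610.24336, 2026.
- [BBKLY] A. Blum, V. Braverman, A. Kumar, H. Lang, L. F. Yang. Approximate convex hull of data streams. arXiv:1712.04564.
- [BCT] R. Bourneuf, P. Charbit, S. Thomassé. A dense neighborhood lemma: applications of partial concept classes to domination and chromatic number. 2025. The margin-net bound is stated in [AHMW, §2.1].
- [BDKY] I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin. Disorder, entropy and harmonic functions. *Ann. Probab.* 43, 2015.
- [BHR] A. Blum, S. Har-Peled, B. Raichel. Sparse approximation via generating point sets. *ACM Trans. Algorithms* 15(3), 2019. arXiv:1507.02574.
- [BKK] C. Bhattacharyya, R. Kannan, A. Kumar. Random separating hyperplane theorem and learning polytopes. arXiv:2307.11371.
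- [BRRT] V. Bittorf, B. Recht, C. Ré, J. A. Tropp. Factoring nonnegative matrices with linear programs. arXiv:1206.1270.
- [EMOSX] E. Esser, M. Möller, S. Osher, G. Sapiro, J. Xin. A convex model for nonnegative matrix factorization and dimensionality reduction on physical space. *IEEE Trans. Image Process.* 21, 2012.
- [H] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56, 1960.
- [HR] S. Har-Peled, B. Raichel. On the budgeted Hausdorff distance problem. arXiv:2306.02151.
- [KR] G. Klimenko, B. Raichel. Fast and exact convex hull simplification. arXiv:2110.00671.
- [PV] R. Panigrahy, S. Vishwanathan. An $O(\log^*n)$ approximation algorithm for the asymmetric $p$-center problem. *J. Algorithms* 27, 1998.
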